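\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
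\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Termination of flips for torus actions of complexity at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sequence of flips of a projective $\Qbb$-factorial klt pair terminates if a torus acts on the underlying variety with general orbits of codimension at most four. The dimension is arbitrary, and the boundary need be neither big nor invariant. More generally, for a torus action of complexity at most $2k$, there is no infinite sequence of flips that are isomorphisms in codimension $k$. The proof studies the moment polytopes of the successive varieties and the quotients attached to their points.
\end{abstract}

\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) simplifies a complex projective variety by divisorial contractions and flips. For klt pairs all these steps exist \cite{BCHM}, and the Picard number bounds the number of divisorial contractions. The termination conjecture asserts that the number of flips is finite too, whatever extremal rays are chosen. In this paper a \emph{sequence of flips} is a sequence
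\begin{equation}\label{eq:seq}
(X,\Delta)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow(X_2,\Delta_2)\dashrightarrow\cdots
\end{equation}
of projective $\Qbb$-factorial klt pairs with real boundaries, each map being the flip of a $(K_{X_i}+\Delta_i)$-negative extremal ray.

In small dimension, the conjecture was proved for threefolds by Shokurov and Kawamata \cite{Sho85,Kaw92}, and for terminal fourfolds by Kawamata, Matsuda and Matsuki \cite{KMM}. After the work of Alexeev, Hacon and Kawamata \cite{AHK}, the case of fourfolds with rational boundary was completed in \cite{OAI}. Sequences of $K$-flips starting from a Gorenstein terminal variety of dimension at most six terminate by \cite{C3}. In arbitrary dimension, Hashizume recently proved termination when $\Delta$ or $K_X+\Delta$ is big \cite{Has}. See also \cite{MRC} for uniruled pairs.

For varieties with a group action, one hopes to replace the dimension by the \emph{complexity}. For a torus this is the codimension of a general orbit, and for a reductive group it is the codimension of a general orbit of a Borel subgroup. In complexity zero, termination is due to Reid for toric varieties \cite{Reid} and to Brion for spherical varieties \cite{Bri}. Brion and Knop proved it for unirational varieties of complexity one \cite{BK}. In all these cases the cone of curves is finitely generated, which fails in higher complexity. Our main result reaches, for torus actions, the bound that is known for the dimension.

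\begin{teo}\label{th:main}
Let $(X,\Delta)$ be a projective $\Qbb$-factorial klt pair of any dimension. Suppose that a torus acts on $X$ with complexity at most four. Then every sequence of flips starting from $(X,\Delta)$ is finite, and every $(K_X+\Delta)$-MMP ends.
\end{teo}

The boundary is not assumed to be invariant, and there is no positivity hypothesis.

Theorem~\ref{th:main} comes from a statement that holds in every complexity. By \cite[Lemma 5-1-17]{KMM}, a flip of a variety of dimension at most $2k$ is never an isomorphism in codimension $k$. When only the complexity is at most $2k$, such flips do exist, already for toric varieties. We show that they cannot go on forever.

\begin{teo}\label{th:general}
Let $k\geq1$, and suppose that a torus acts on $X$ with complexity at most $2k$. If all the maps in \eqref{eq:seq} are isomorphisms in codimension $k$, then the sequence is finite.
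\end{teo}

\begin{cor}\label{cor:six}
Let $X$ be a projective $\Qbb$-factorial Gorenstein terminal variety, for instance a smooth one, with a torus action of complexity at most six. Then every sequence of $K$-flips starting from $X$ is finite.
\end{cor}

In the situation of Theorem~\ref{th:general}, there can be infinitely many projective $\Qbb$-factorial models isomorphic to $X$ in codimension $k$. So the proof must use the direction of the flips.

\begin{ex}\label{ex:flops}
Let $S$ be the blow-up of $\Pbb^2$ at nine very general points, and let $p:X=\Pbb(\cO_S\oplus\cO_S(K_S))\to S$. The group $\Cbb^*$ acts along the fibers, with complexity two. It fixes two sections $S_0$ and $S_\infty$, with normal bundles $K_S$ and $-K_S$, and $-K_X\sim2S_\infty$ is nef. Each of the infinitely many $(-1)$-curves $C\subset S_0$ has normal bundle $\cO(-1)^{\oplus2}$ in $X$. Let $A$ be the pull-back to $S$ of an ample divisor on the contraction of $C$. Then $p^*A+S_\infty$ is nef and big, hence semiample, and it contracts only $C$. So every such curve can be flopped.
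\end{ex}

Here is the plan of the proof.

Section~\ref{sec:prelim} fixes the notation for models, moment polytopes and geometric quotients. It attaches to each quotient a convex cone that does not depend on the index $i$.

Section~\ref{sec:codim2} shows that any sequence of flips eventually consists of isomorphisms in codimension two.

Section~\ref{sec:termination} contains the proof of Theorem~\ref{th:general}. Using the boundedness of Fano varieties, we show that the normal fan of the moment polytope stabilizes. Then we show that the flips eventually avoid the fixed components over its vertices. From that point on, the quotients of all the $X_i$ form a locally finite graph of finite diameter. Hence they are finite in number, and so are the $X_i$.

Section~\ref{sec:examples} gives two examples.

\section{Models, moment polytopes and quotients}\label{sec:prelim}

\subsection{Notation and birational models}

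We work over $\Cbb$ and use the terminology of \cite{KM}. We write $n=\dim X$. The log discrepancy of a valuation $v$ is denoted by $A_i(v)$ for the pair $(X_i,\Delta_i)$, and by $A_{X_i}(v)$ for the zero boundary.

A \emph{model} of a field is a normal variety with this function field. We regard it as the set of its local rings, which we call its \emph{points}. The codimension of a point is the dimension of this ring. The points common to two models form an open subset of each. Two models are \emph{isomorphic in codimension $k$} if they have the same points of codimension at most $k$. If the center of a valuation on one model is a point of another model, then it is the center on that model too.

We often use the following standard facts.
\begin{enumerate}
\item[(A)] Two models that are affine over the same base, through the same inclusion of function fields, are equal as soon as they have the same prime divisors. The same holds over a local ring of the base.
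\item[(B)] A projective birational morphism onto a $\Qbb$-factorial variety is an isomorphism or contracts a divisor.
\item[(C)] In \eqref{eq:seq}, $A_i(v)\leq A_{i+1}(v)$ for every divisorial valuation $v$. The inequality is strict exactly when the center of $v$ on $X_i$ lies in the flipping locus, or equivalently when its center on $X_{i+1}$ lies in the flipped locus \cite[Lemma 3.38]{KM}.
\end{enumerate}

Applying (C) to a valuation centered at a given point, we get:

\begin{lem}\label{lem:noreturn}
Let $i<j$. A point common to $X_i$ and $X_j$ is a point of all the intermediate models, and all the intermediate flips are isomorphisms at it. In particular $X_i\neq X_j$.
\end{lem}

The next two lemmas are variants of arguments in \cite[\S5-1]{KMM}.

\begin{lem}\label{lem:rigid}
Two projective $\Qbb$-factorial models $Y$ and $Y'$ of dimension $d\leq2k$ that are isomorphic in codimension $k$ are equal.
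\end{lem}

\begin{proof}
Otherwise, by (B), their normalized graph contains a prime divisor that is exceptional over one of them. Its images in $Y$ and $Y'$ both have codimension greater than $k$, and it maps finitely to $Y\times Y'$. So $d-1\leq2(d-k-1)$, that is $d>2k$.
\end{proof}

\begin{lem}\label{lem:homology}
Let $Z_0,Z_1,\dots$ be projective models of a field. Suppose that every point of $Z_{i+1}$ of codimension at most $k$ is a point of $Z_i$. Then $Z_i$ and $Z_{i+1}$ are isomorphic in codimension $k$ for $i\gg0$.
\end{lem}

\begin{proof}
Let $d$ be the dimension and let $j\leq k$. The complement of $O=Z_i\cap Z_{i+1}$ in $Z_{i+1}$ has codimension greater than $j$. So restriction gives
\[
H_{2d-2j}(Z_i,\Qbb)\longrightarrow H^{BM}_{2d-2j}(O,\Qbb)\simeq H_{2d-2j}(Z_{i+1},\Qbb).
\]
This map sends the span of the algebraic classes onto the span of the algebraic classes. If a subvariety of $Z_i$ of codimension $j$ misses $O$, its class is a non-zero element of the kernel. This can happen only finitely many times.
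\end{proof}

\subsection{Moment polytopes}\label{sec:polytopes}

Let $T$ be a torus of dimension $r$ acting faithfully on $X$, with complexity $c=n-r$. Since $T$ is connected, every step of an MMP is equivariant, whatever the boundary is. Let $M$ be the character lattice of $T$ and $N$ its dual. Let $K=\Cbb(X)^T$, and choose a homomorphism $u\mapsto f_u$ from $M$ to $\Cbb(X)^*$ such that $f_u$ has weight $u$. Every $\xi\in N_\Qbb$ defines a valuation
\[
v_\xi\Big(\sum_u g_uf_u\Big)=\min\{\langle u,\xi\rangle\mid g_u\neq0\}\qquad(g_u\in K).
\]
These are the invariant $\Qbb$-valued valuations that are trivial on $K$. For primitive $\xi\in N$, the valuation $v_\xi$ is the order along a prime divisor over $X$.

Let $\cD$ be the space of invariant $\Qbb$-divisors, which is the same for all the $X_i$. Every Weil divisor is linearly equivalent to an invariant one. For $D\in\cD$, let $v^i_\xi(D)$ be the value of $v_\xi$ on $D$, seen as a $\Qbb$-Cartier divisor on $X_i$. For $u\in M_\Qbb$ put $D(u)=D+\dv f_u$. Put also
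\[
R(D)=\bigoplus_{m\geq0}\{g\in K\mid g=0\text{ or }\dv g+mD\geq0\}.
\]
Let $X_i^{ss}(D)$ be the union of the complements in $X_i$ of the effective divisors $\dv g+mD$, for $m>0$ and $g\in K^*$. When $D$ is ample on $X_i$, this is the usual semistable set, and it is affine over $\Proj R(D)$.

Let $D$ be ample on $X_i$. For $x\in X_i$, the set $Q_x(D)=\{u\mid x\in X_i^{ss}(D(u))\}$ is the weight polytope of the orbit closure of $x$. Only finitely many polytopes occur. The largest one is the \emph{moment polytope} $Q(D)$. It has dimension $r$, and
\[
v^i_\xi(D)=-\min_{u\in Q(D)}\langle u,\xi\rangle .
\]
Its normal fan $\Fbb_i$ is the fan of a general normalized orbit closure, so it does not depend on $D$. It is the coarsest fan on whose cones all the functions $\xi\mapsto v_\xi^i(D')$, $D'\in\cD$, are linear.

Let $\sigma$ be a maximal cone of $\Fbb_i$, and translate $D$ so that the corresponding vertex of $Q(D)$ is $0$. Put $\Omega_{\sigma,i}=X_i^{ss}(D)$, and let
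\[
q:\Omega_{\sigma,i}\longrightarrow Z_{\sigma,i}
\]
be its good quotient. The weights of $q_*\cO$ lie in the strictly convex cone $\sigma^\vee$. So $q$ identifies the fixed locus of $\Omega_{\sigma,i}$ with the normal projective variety $Z_{\sigma,i}$. In this way $Z_{\sigma,i}$ is a component of $X_i^T$, of dimension at most $c$. Its generic point is the center of $v_\xi$ for $\xi$ in the interior of $\sigma$, and $\Omega_{\sigma,i}$ is the set of points whose orbit closure meets it. An invariant open set that contains a point $z\in Z_{\sigma,i}$ contains the preimage under $q$ of a neighborhood of $z$.

\subsection{Quotients and their cones}\label{sec:cones}

We recall the variation of torus quotients \cite{BP,DH,Tha}. Divide $\cD$ by the numerically trivial divisors that have weight zero at the fixed points, and tensor with $\Rbb$. We get the equivariant N\'eron--Severi space $\cN$. It has finite dimension, and by the negativity lemma it does not depend on $i$.

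The ample classes on $X_i$ with $0\in Q(D)$ form a convex cone $\cA_i\subset\cN$. Inside the ample cone, it is defined by the inequalities $v^i_\xi\geq0$ for the rays $\xi$ of $\Fbb_i$. Finitely many rational hyperplanes cut its interior into open \emph{chambers}. On a chamber, the semistable set is constant and consists of stable points. It is contained in $X_i^{ss}(D)$ for every ample $D$ in the closure of the chamber.

\begin{defi}
A \emph{quotient} of $X_i$ is the semistable set $U$ of a chamber, seen as a model of $\Cbb(X)$. Two distinct quotients are \emph{adjacent along the hyperplane $H$} if, for some $i$, they come from two chambers of $\cA_i$ with a common facet spanning $H$.
\end{defi}

Let $U$ be a quotient of $X_i$, and let $\pi:U\to Y=U/T$. Then $Y$ is a projective model of $K$, and it is $\Qbb$-factorial because the stabilizers are finite. The map $x\mapsto x\cap K$ is a bijection from the invariant points of $U$ to the points of $Y$, and it preserves the codimension. Let $\mathcal S$ be the finite set of prime divisors of $X_i$ that miss $U$. Every $D\in\cD$ can be written in a unique way as
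\begin{equation}\label{eq:decomp}
D=\pi^*\delta(D)+\sum_{E\in\mathcal S}a_E(D)E .
\end{equation}
Here $\delta(D)$ is a $\Qbb$-divisor on $Y$, and $\pi^*$ is the pull-back by the rational map $X_i\dashrightarrow Y$. As for the Mori chambers of Hu and Keel \cite{HK}, we consider the cone
\[
C_U=\{D\mid \delta(D)\text{ is ample and }a_E(D)>0\text{ for all }E\in\mathcal S\}.
\]

\begin{prop}\label{prop:cones}
\begin{enumerate}
\item Let $D\in\cD$ be ample on $X_i$, with $U\subset X_i^{ss}(D)$. Then $\delta(D)$ is semiample with section ring $R(D)$, and all the $a_E(D)$ are non-negative. A divisor $E\in\mathcal S$ misses $X_i^{ss}(D)$ if and only if $a_E(D)>0$.
\item The maps $\delta$ and $a_E$ induce a surjection $\cN\to N^1(Y)_\Rbb\oplus\Rbb^{\mathcal S}$. So $C_U$ defines an open convex cone in $\cN$. It contains every chamber whose quotient is $U$.
\item For rational $D\in C_U$, ample or not, we have $X_i^{ss}(D)=U$. Distinct quotients, of the same model or of different ones, have disjoint cones.
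\item Let $U'\to Y'$ be adjacent to $U$ along $H$. For $D\in\cD$ with class in $H$, the divisors $\delta(D)$ and $\delta'(D)$ have the same pull-back to the normalized graph of $Y\dashrightarrow Y'$. Moreover $U'$ is determined by $U$ and $H$.
\end{enumerate}
\end{prop}

\begin{proof}
1. For divisible $m$, the space $R(D)_m$ generates $\cO_Y(m\delta(D))$. For general $g\in R(D)_m$, the divisor $\dv_Yg+m\delta(D)$ contains none of the centers on $Y$ of the elements of $\mathcal S$. So $E$ has coefficient $ma_E(D)$ in $\dv g+mD$. This gives the assertions on $a_E(D)$. The description of $R(D)$ then follows from \eqref{eq:decomp}.

2. If $D$ is in a chamber with quotient $U$, then $\delta(D)$ is ample, so $D\in C_U$ by 1. If $D_0$ has class zero, the same holds for $D+tD_0$ for all $t\in\Qbb$. Hence $\delta(D_0)\equiv0$ and $a_E(D_0)=0$. Surjectivity is clear from \eqref{eq:decomp}.

3. By \eqref{eq:decomp}, $R(D)$ is the section ring of the ample divisor $\delta(D)$, so $U\subset X_i^{ss}(D)$. Let $X'$ be the complement of one of the effective divisors $\dv g+mD$. Then $X'\cap U$ is affine, so $X'\setminus U$ is empty or of pure codimension one. As $X'$ misses all $E\in\mathcal S$, we get $X'\subset U$. Thus $D$ determines $Y=\Proj R(D)$ and $\mathcal S$, and these determine $U$ by (A).

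4. For $D$ in the relative interior of the common facet, $R(D)_m$ generates both $\cO_Y(m\delta(D))$ and $\cO_{Y'}(m\delta'(D))$. This gives the equality of the pull-backs, which extends to $H$ by linearity. Therefore $\overline{C_U}\cap H=\overline{C_{U'}}\cap H$. By 3, the hyperplane $H$ separates $C_U$ from $C_{U'}$. Two choices of $U'$ would thus have cones with a common facet and on the same side of it. These cones meet, so the two choices are equal by 3.
\end{proof}

\section{Flips in codimension two}\label{sec:codim2}

No group acts in this section. Only the following statement is used later.

\begin{prop}\label{prop:codim2}
In any sequence of flips, all but finitely many steps are isomorphisms in codimension two.
\end{prop}

We follow the method of Alexeev, Hacon and Kawamata \cite{AHK}, who count divisors of small discrepancy and store the infinite families of them in the homology of the boundary. Their work treats the components that lie in the boundary or in the singular locus. For fourfolds with rational boundary, the remaining case is covered by \cite{OAI}. We claim no originality for this step, but we need it in all dimensions and so we give a proof.

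\subsection{A topological estimate}

For an algebraic set $P$, put
\[
\beta(P)=\sum_m(-1)^m\dim\Gr^W_{2n-4}H^m_c(P,\Qbb).
\]
This number is additive on partitions. If $\dim P\leq n-2$, it is the number of components of dimension $n-2$. We use intersection cohomology, the decomposition theorem and the hard Lefschetz theorem as in \cite{BBD}. Intersection complexes are normalized to start in degree zero.

\begin{lem}\label{lem:estimate}
Let $V$ be a projective $\Qbb$-factorial terminal variety of dimension $n\geq3$, with smooth locus $V^\circ$. Let $L$ be a reduced divisor on $V$. Then there are at least $-\beta(L)-b_2(V^\circ\setminus L)$ prime divisors $F$ over $V$ with the following properties: the center of $F$ has codimension three, $A_V(F)=2$, and $\ord_F(E)\geq1$ for some component $E$ of $L$.
\end{lem}

\begin{proof}
The singular locus of $V$ has codimension at least three. So, by duality,
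\[
-\beta(L)=-\beta(L\cap V^\circ)\leq\dim\Gr^W_{2n-4}H_c^{2n-3}(L\cap V^\circ)=\dim\Gr^W_4H^3_L(V^\circ).
\]
Let $I$ be the image of $H^3_L(V^\circ)$ in $H^3(V^\circ)$. The exact sequence of local cohomology gives
\begin{equation}\label{eq:I}
-\beta(L)-b_2(V^\circ\setminus L)\leq\dim I/W_3I .
\end{equation}

Choose a Whitney stratification of $V$ with open stratum $V^\circ$. Let $\Sigma_1,\dots,\Sigma_s$ be the connected strata of codimension three, and let $j:V^\circ\to V$ be the inclusion. On $V^\circ\cup\bigcup_a\Sigma_a$, the intersection complex is $\tau_{\leq2}Rj_*\Qbb$. Removing the smaller strata does not change $IH^3$. So we have an exact sequence
\[
IH^3(V)\longrightarrow H^3(V^\circ)\longrightarrow\bigoplus_aH^0(\Sigma_a,R^3j_*\Qbb).
\]
The first map factors through the cohomology of a resolution, so its image lies in $W_3$. An element of $I$ vanishes on $V^\circ\setminus L$, so it maps to zero on each $\Sigma_a\not\subset L$. Hence
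\begin{equation}\label{eq:da}
\dim I/W_3I\leq\sum_{\Sigma_a\subset L}d_a,\qquad\text{where } d_a=\dim H^0(\Sigma_a,R^3j_*\Qbb).
\end{equation}

Fix $\Sigma_a\subset L$ with $d_a>0$, and let $\eta$ be its generic point. Let $R$ and $\overline R$ be the henselization and the strict henselization of $\cO_{V,\eta}$. We claim that $\Cl(R)$ has rank at least $d_a$.

Let $f$ be a resolution of $V$. By the decomposition theorem, $R^2f_*\Qbb\to R^2j_*\Qbb$ is onto along $\Sigma_a$. Moreover $R^2f_*\cO=0$. By the exponential sequence and Artin approximation, the stalk of $R^2j_*\Qbb$ at a closed point of $\Sigma_a$ is therefore spanned by the Chern classes of Weil divisors on an \'etale neighborhood. So this local system has finite monodromy, and as a Galois module it is a quotient of $\Cl(\overline R)_\Qbb$. By averaging, its invariants are a quotient of $\Cl(R)_\Qbb$. Finally, the link of $\Sigma_a$ is a compact oriented manifold of dimension five, so $R^3j_*\Qbb$ is dual to $R^2j_*\Qbb$ on $\Sigma_a$. This proves the claim.

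Choose an \'etale neighborhood $(V',\eta')$ of $\eta$, with the same residue field, that carries $d_a$ divisors independent in $\Cl(R)_\Qbb$. Let $V''\to V'$ be a small $\Qbb$-factorialization \cite[Corollary 1.4.3]{BCHM}. Its fiber over $\eta'$ is a curve. A divisor of degree z\hspace{0pt}ero on all components of this curve descends to a $\Qbb$-Cartier divisor near $\eta'$, by the base point free theorem. So the curve has at least $d_a$ components.

Their generic points have codimension two in the terminal variety $V''$, so they are smooth points. Blowing them up gives divisors of log discrepancy $2$. Let $E$ be a component of $L$ through $\eta$. Its pull-back to $V''$ is an integral Weil divisor that contains the whole fiber, so it has order at least $1$ along each of these divisors. Since the local rings $\eta$ and $\eta'$ have the same completion, we obtain $d_a$ distinct divisors over $V$ with the required properties. We conclude by \eqref{eq:I} and \eqref{eq:da}.
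\end{proof}

\subsection{Proof of Proposition~\ref{prop:codim2}}

There are finitely many exceptional divisors over $X_i$ with $A_i\leq1$. By (C), after removing finitely many steps, they form a set $\mathcal E$ that does not depend on $i$. Let $(V_i,\Theta_i)$ be a $\Qbb$-factorial crepant model of $(X_i,\Delta_i)$ that extracts exactly $\mathcal E$ \cite[Corollary 1.4.3]{BCHM}. These pairs are terminal, and the $V_i$ are isomorphic in codimension one. Write $\Theta_i=\sum_jb_{j,i}E_j$. Each $b_{j,i}\in[0,1)$ is non-increasing in $i$.

\begin{lem}\label{lem:alpha}
Let $1<\alpha\leq2$. The set $\cV_i$ of exceptional divisors over $V_i$ with $A_i<\alpha$ is constant for $i\gg0$.
\end{lem}

\begin{proof}
These sets decrease, so it is enough to bound $|\cV_0\setminus\cV_i|$. Let $\nu_j$ be the number of integers $l\geq1$ with $1+l(1-b_{j,i})<\alpha$. We may assume that $\nu_j$ does not depend on $i$. Let $L_i\subset V_i$ be the union of the $E_j$ with $\nu_j\geq1$.

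Let $y\in L_i$ be a point of codimension two of $V_i$. It is a smooth point, and $\mult_y\Theta_i<1$. Its blow-up gives an element of $\cV_i$. If $\nu_j\geq2$ then $b_{j,i}>1/2$, so at most one such $E_j$ passes through $y$, and it is smooth there. In that case, blowing up repeatedly the intersection of the last exceptional divisor with $E_j$ gives $\nu_j-1$ more elements of $\cV_i$. Call all these divisors \emph{standard}. There are
\[
\nu(y)=1+\sum_{j:\ \nu_j\geq2,\ y\in E_j}(\nu_j-1)
\]
of them over $y$.

All but a finite number $C$ of the elements of $\cV_0$ are standard (compare \cite[Lemma 1.5]{AHK}). Indeed, take a log resolution on which the components with positive coefficient are disjoint. An exceptional divisor over it with $A_0<2$ is centered at a point of codimension two on one of these components. Each such center carries finitely many of them. For all but finitely many centers, they are exactly the divisors given by the repeated blow-ups above, with log discrepancies $1+l(1-b_{j,0})$.

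Fix $i$ and put $O=V_0\cap V_i$. Let $m$ and $m'$ be the sums of the $\nu(y)$ over the points of codimension two in $L_0\setminus O$ and in $L_i\setminus O$ respectively. These sums are finite. Let $t_i$ be the number of elements of $\cV_i$ whose center on $V_i$ has codimension three. The standard divisors centered in $O$ lie in both $\cV_0$ and $\cV_i$, so
\[
|\cV_0\setminus\cV_i|\leq C+m-m'-t_i .
\]
Let $E_{j,i}$ denote $E_j$ as a subvariety of $V_i$. By additivity of $\beta$, we have $m-m'=\gamma_0-\gamma_i$, where
\[
\gamma_i=\beta(L_i)+\sum_{\nu_j\geq2}(\nu_j-1)\beta(E_{j,i}).
\]
If $\nu_j\geq2$, then $E_{j,i}$ is smooth in codimension one. So $\beta(E_{j,i})$ is the second Betti number of a resolution minus the number of exceptional divisors, and it is non-negative. The divisors given by Lemma~\ref{lem:estimate} for $L_i\subset V_i$ satisfy $A_i\leq2-b_{j,i}<\alpha$ for some $j$. Hence
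\[
\gamma_i+t_i\geq-b_2(V_i^\circ\setminus L_i).
\]
The smooth varieties $V_i^\circ\setminus L_i$ are isomorphic in codimension one, so the right side does not depend on $i$. This gives the bound.
\end{proof}

Now let $y$ be a point of codimension two of $X_{i+1}$ in the flipped locus.

Suppose first that the minimal log discrepancy at $y$ is greater than $1$. Then $y$ is a smooth point. Its blow-up gives a divisor $F$ with $A_i(F)<A_{i+1}(F)=\alpha$, where $\alpha=2-\mult_y\Delta_{i+1}$ lies in a finite subset of $(1,2]$. By Lemma~\ref{lem:alpha}, this happens for finitely many $i$.

Otherwise, the minimal log discrepancy at $y$ is $A_{i+1}(E)>A_i(E)$ for some $E\in\mathcal E$. It is also the minimal log discrepancy of a transversal surface pair, with coefficients among those of $\Delta$. These numbers satisfy the ascending chain condition \cite{Ale}. As $\mathcal E$ is finite, this also happens for finitely many $i$.

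So for $i\gg0$, every point of $X_{i+1}$ of codimension at most two is a point of $X_i$. We conclude by Lemma~\ref{lem:homology}.\qed

\section{Termination via moment polytopes}\label{sec:termination}

We return to the notation of Section~\ref{sec:polytopes}. We assume that the sequence \eqref{eq:seq} is infinite, and we remove finitely many of its terms whenever this is convenient.

\subsection{The normal fan}

In this subsection the complexity is arbitrary.

\begin{prop}\label{prop:fan}
For $i\gg0$ and for all $\xi\in N_\Qbb$, the flip $X_i\dashrightarrow X_{i+1}$ is an isomorphism at the center of $v_\xi$. In particular the linear forms $v_\xi^i$ and the fan $\Fbb_i$ do not depend on $i\gg0$.
\end{prop}

The idea is that a facet of the moment polytope comes either from a divisor of $X$ or from a Mori fibration of a quotient. We bound the fibers of the latter, as Corti does for the termination of the Sarkisov program \cite{Cor}. For this we use Birkar's theorem \cite[Theorem 1.1]{Bir}: for fixed $d$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $d$ form a bounded family.

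Let $\omega$ be a non-zero top-degree differential form of $K$, and let $u_1,\dots,u_r$ be a basis of $M$. We take for $K_X\in\cD$ the divisor of
\[
\theta=\omega\wedge d\log f_{u_1}\wedge\dots\wedge d\log f_{u_r}.
\]
Let $E$ be an invariant prime divisor over $X$. If $\ord_E$ is trivial on $K$, then $\ord_E\theta+1=0$. Otherwise its restriction to $K$ is $m_E\ord_P$, for a positive integer $m_E$ and a prime divisor $P$ on a model of $K$, and
\[
\ord_E\theta+1=m_E(\ord_P\omega+1).
\]
This is the usual toroidal computation, see \cite{LS}. It implies that
\begin{equation}\label{eq:canonical}
A_{X_i}(v_\xi)=-v^i_\xi(K_X)\qquad\text{and}\qquad\delta(K_X)=K_Y+B
\end{equation}
for every quotient $U\to Y$. Here $B=\sum(1-1/m_E)\pi(E)\geq0$, the sum being over the invariant prime divisors of $U$.

\begin{lem}\label{lem:epsilon}
There is $\epsilon>0$ such that, for every quotient $U$ of every $X_i$, the variety $Y=U/T$ is $\epsilon$-lc.
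\end{lem}

\begin{proof}
Fix a projective model $Y_0$ of $K$ with a very ample linear system. Fix a log resolution $\widetilde X$ of $(X,\Delta)$ with a morphism $p:\widetilde X\to Y_0$, and let $\widetilde\Delta$ be the crepant boundary. The divisors $p^*H$, for $H$ in the system, have bounded multiplicities. So there is $\epsilon\in(0,1)$ such that all the sub-pairs $(\widetilde X,\widetilde\Delta+\epsilon p^*H)$ are lc.

Let $P$ be a prime divisor over $Y$. Define an invariant valuation $w$ by
\[
w(gf_u)=\ord_P(g)+\ord_P\delta(\dv f_u).
\]
It is a rational multiple of a divisorial valuation, and its center lies in $U$. By the formulas above, $A_{X_i}(w)=A_{Y,B}(P)$. Choose $H$ through the center of $P$ on $Y_0$. Then
\[
A_Y(P)\geq A_{X_i}(w)\geq A_i(w)\geq A_0(w)\geq\epsilon\,w(p^*H)\geq\epsilon.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:facet}
There are positive integers $C_1$ and $C_2$ with the following property. For every $i$ and every primitive generator $\xi$ of a ray of $\Fbb_i$, we have $A_{X_i}(v_\xi)\leq C_1$, and $C_2v^i_\xi$ takes integer values on Weil divisors.
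\end{lem}

\begin{proof}
Let $D$ be a general rational point of the facet $\{v^i_\xi=0\}$ of $\cA_i$. Let $U\to Y$ be the quotient of the chamber that borders it at $D$. The form $v^i_\xi$ is non-negative on every $D'$ with $R(D')\neq\Cbb$, and in particular on $C_U$. It vanishes on a facet of $\overline{C_U}$. By Proposition~\ref{prop:cones}.2, it is therefore a positive multiple of some $a_E$, or it factors through $\delta$.

Suppose that it is a multiple of $a_E$. Let $D'=\pi^*A$, with $A$ very ample on $Y$. If $\ord_E$ were non-trivial on $K$, we could choose $A$ effective and through its center. Then $D'-tE$ would be effective for small $t>0$, although $v_\xi^i(D'-tE)<0$. So $\ord_E$ is trivial on $K$ and $a_E=\ord_E$. Evaluating on the divisors $\dv f_u$ gives $v_\xi=\ord_E$, and both assertions are clear.

Suppose now that $v_\xi^i$ factors through $\delta$. Then all the $a_E(D)$ are positive. The semiample divisor $\delta(D)$ is not big, because otherwise $R(D')\neq\Cbb$ for all rational $D'$ near $D$. So it defines a fibration of $Y$ with general fiber $F$ of positive dimension. Let $\Gamma$ be a contracted curve. The form $D'\mapsto\delta(D')\cdot\Gamma$ is non-negative on $C_U$ and vanishes at $D$, which is in the relative interior of a facet. Hence
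\begin{equation}\label{eq:lambda}
\delta(D')\cdot\Gamma=\lambda_\Gamma\,v^i_\xi(D')\quad\text{for all }D'\in\cD,\text{ with }\lambda_\Gamma>0.
\end{equation}
In particular all contracted curves are numerically proportional. If $\Gamma\not\subset\operatorname{Supp}B$, then by \eqref{eq:canonical}
\[
0<\lambda_\Gamma A_{X_i}(v_\xi)=-(K_Y+B)\cdot\Gamma\leq-K_Y\cdot\Gamma .
\]
So $F$ is a Fano variety, and it is $\epsilon$-lc by Lemma~\ref{lem:epsilon}. By Birkar's theorem we can take for $\Gamma$ a general complete intersection curve in $F$ with $-K_Y\cdot\Gamma\leq C_0$, where $C_0$ depends only on $c$ and $\epsilon$. This curve lies in the smooth locus of $Y$.

Only finitely many invariant prime divisors of $X$ have $m_E>1$. Let $m$ be a common multiple of these numbers. If $D'$ is an invariant Weil divisor, then $m\delta(D')\cdot\Gamma$ is an integer. Taking $D'=\dv f_u$ with $\langle u,\xi\rangle=1$ in \eqref{eq:lambda}, we see that $m\lambda_\Gamma$ is a positive integer. Hence $A_{X_i}(v_\xi)\leq mC_0$.

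On the other hand, $A_{X_i}(v_\xi)\geq A_0(v_\xi)$ is bounded below by a positive constant, since $(X,\Delta)$ is klt. So the integer $m\lambda_\Gamma$ is bounded. By \eqref{eq:lambda}, $m\lambda_\Gamma v^i_\xi$ is integral on invariant Weil divisors. By linear equivalence, it is integral on all Weil divisors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fan}]
Write $\Delta=\sum d_j(G_j+\dv g_j)$, where each $G_j+\dv g_j$ is a prime divisor and each $G_j$ is invariant. The function $\psi_i(\xi)=A_i(v_\xi)$ is equal to
\[
-v^i_\xi(K_X)-\sum d_jv^i_\xi(G_j)-\sum d_jv_\xi(g_j).
\]
The last sum does not depend on $i$, and the other terms are linear on the cones of $\Fbb_i$. So $\psi_i$ is determined by $\Fbb_i$ and by its values at the primitive generators $\xi$ of the rays. These values are positive, and by Lemma~\ref{lem:facet} they lie in a finite set. Moreover $\psi_0(\xi)\leq\psi_i(\xi)\leq C_1$.

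The function $\psi_0$ is linear on the cones of a complete rational fan, and positive outside the origin. So only finitely many $\xi$ occur, and there are finitely many possible functions $\psi_i$. As they increase with $i$, they are constant for $i\gg0$. We conclude by (C).
\end{proof}

\subsection{The fixed components over the vertices}

From now on, the conclusion of Proposition~\ref{prop:fan} holds for all $i$, and we write $\Fbb=\Fbb_i$. We also assume that all the $X_i$ are isomorphic in codimension $k\geq1$. The next result is an analogue of Shokurov's special termination, with a fixed component in the role of a log canonical center.

\begin{prop}\label{prop:vertices}
Let $\sigma$ be a maximal cone of $\Fbb$ with $\dim Z_{\sigma,0}\leq2k$. Then the model $\Omega_{\sigma,i}$ does not depend on $i\gg0$.
\end{prop}

We drop the index $\sigma$. The generic point $\eta$ of $Z_i$ is a point of all the $X_i$. So the function field $K_\sigma=\cO_{X_i,\eta}\cap K$ of $Z_i$ does not depend on $i$. The flipping and flipped loci are closed and invariant, so the generic fiber of $q:\Omega_i\to Z_i$ does not depend on $i$ either.

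\begin{lem}\label{lem:vertex}
The variety $Z_i$ is $\Qbb$-factorial. The prime divisors of $\Omega_i$ that do not dominate $Z_i$ are exactly the sets $q^{-1}(P)$, for $P$ a prime divisor of $Z_i$. For every $x\in\Omega_i$, we have $\cO_{Z_i,q(x)}=\cO_{X_i,x}\cap K_\sigma$.
\end{lem}

\begin{proof}
Let $E$ be a prime divisor of $\Omega_i$ that does not dominate $Z_i$. It is invariant, and a multiple $mE$ is Cartier. Near a fixed point $z\in Z_i$, the divisor $mE$ has a semi-invariant equation $h$. This equation is valid on the preimage of a neighborhood of $z$ in $Z_i$. As $h$ does not vanish at the fixed point $\eta$, it has weight zero. Thus $mE$ is the pull-back of a Cartier divisor of $Z_i$, whose support $q(E)$ is irreducible. Since $q$ is surjective, every prime divisor of $Z_i$ is obtained in this way. This proves the first two assertions.

If $g\in K_\sigma$ is not regular at $q(x)$, it has a pole along a prime divisor $P$ through $q(x)$. Then it has a pole along $q^{-1}(P)$, which contains $x$. This proves the last assertion.
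\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vertices}]
The sets $\Omega_i\cap X_0$ are open in $X_0$. So their union is the union of those with $i\leq i_0$, for some $i_0$.

Let $i>i_0$, and let $z$ be a point of codimension at most $k$ in $Z_i$. Let $x$ be a generic point of $q^{-1}(z)$. It has codimension at most $k$, so it is a point of $X_0$. Hence it is a point of $\Omega_l$ for some $l\leq i_0$. By Lemma~\ref{lem:vertex}, the ring $\cO_{Z_i,z}=\cO_{X_i,x}\cap K_\sigma$ is also a local ring of $Z_l$.

Over this ring, $\Omega_i$ and $\Omega_l$ have the same prime divisors. Indeed, by Lemma~\ref{lem:vertex}, these are the divisors of the generic fiber, and the divisors through $x$ whose valuation is non-trivial on $K_\sigma$. By (A), the models $\Omega_i$ and $\Omega_l$ coincide over this ring. So the fixed point $z\in X_i$ is a point of $X_l$. By Lemma~\ref{lem:noreturn}, the flip $X_{i-1}\dashrightarrow X_i$ is an isomorphism at $z$.

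Thus every point of $Z_i$ of codimension at most $k$ is a point of $Z_{i-1}$, and $\Omega_i$ and $\Omega_{i-1}$ agree over it. By Lemmas~\ref{lem:homology} and~\ref{lem:rigid}, $Z_i=Z_{i-1}$ for $i\gg0$. Then $\Omega_i$ and $\Omega_{i-1}$ have the same prime divisors, and they are equal by (A).
\end{proof}

\begin{cor}\label{cor:common}
Suppose that $c\leq2k$. After removing finitely many terms of the sequence, the following holds.
\begin{enumerate}
\item There is a non-empty invariant open set $O$ contained in every quotient of every $X_i$.
\item The varieties $X_i$ have a quotient in common.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:vertices} applies to all maximal cones. Let $O=\bigcap_\sigma\Omega_\sigma$. For $x\in O$ and $D$ ample on $X_i$, the polytope $Q_x(D)$ contains all the vertices of $Q(D)$. So it is equal to $Q(D)$, which proves 1.

Fix $\sigma$. For $x\in\Omega_\sigma$, let $\omega_x\subset\sigma^\vee$ be the weight cone of the closure of the orbit of $x$ in $\Omega_\sigma$. These cones are finite in number and do not depend on $i$. Choose $u\in\sigma^\vee$ outside all their faces of dimension less than $r$. Let $D$ be ample on $X_i$, with the vertex corresponding to $\sigma$ at $0$. For $x\in\Omega_\sigma$, the cone $\omega_x$ is generated by $Q_x(D)$. So for small rational $t>0$ we have
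\[
X_i^{ss}(D(tu))=\{x\in\Omega_\sigma\mid u\in\omega_x\},
\]
and all these points are stable. This is a quotient of $X_i$ that does not depend on $i$.
\end{proof}

\subsection{One-parameter families of quotients}

From now on we assume that $c=2k$, and that the conclusions of Corollary~\ref{cor:common} hold. Let $\mathcal G$ be the graph whose vertices are the quotients of all the $X_i$, and whose edges are the adjacent pairs.

\begin{prop}\label{prop:diameter}
The graph $\mathcal G$ has finite diameter.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:common}.2, it is enough to bound, independently of $i$, the distance between two quotients of the same $X_i$. Join their chambers by a general segment in $\cA_i$. This gives a path $U_0,U_1,\dots,U_l$ in $\mathcal G$.

A point that is semistable for two divisors is semistable for their positive combinations. So, for each point $x$, the indices $t$ with $x\in U_t$ form an interval. (The same convexity is used for the faces of a moving moment polytope in \cite[Section 3]{Pas}.)

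Two consecutive quotients differ by an invariant point of codimension at most $k$. Otherwise their orbit spaces would be equal by Lemma~\ref{lem:rigid}, and then they would be equal by (A).

For $1\leq j\leq k$, let $\mathcal H_j$ be the rational equivariant Borel--Moore homology of $X_i$ in degree $2(n-j)$, see \cite{EG}. It has finite dimension $h_j$. It does not change when a closed invariant set of codimension greater than $j$ is removed, so $h_j$ does not depend on $i$. An invariant point $x$ of codimension $j$ has a class $[x]\in\mathcal H_j$. Since the stabilizers in $U_t$ are finite, the corresponding group for $U_t$ is $H_{2(c-j)}(U_t/T,\Qbb)$. As $U_t/T$ is projective, the restriction of $[x]$ to $U_t$ is non-zero if and only if $x\in U_t$.

Let $\mathcal L_t\subset\mathcal H_j$ be spanned by the classes of the invariant points of codimension $j$ that lie in some $U_s$ with $s<t$, but not in $U_t$. By the interval property, $\mathcal L_t\subset\mathcal L_{t+1}$. The restriction of $\mathcal L_t$ to $U_t$ is zero. So the inclusion is strict whenever $U_t\setminus U_{t+1}$ contains an invariant point of codimension $j$. This happens for at most $h_j$ indices $t$. Reversing the path, the same holds for $U_{t+1}\setminus U_t$. Hence $l\leq2(h_1+\dots+h_k)$.
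\end{proof}

\subsection{The walls of a quotient}

\begin{prop}\label{prop:locfinite}
Every quotient is adjacent to finitely many others.
\end{prop}

We need a singular version of an observation of de Cataldo and Migliorini \cite{dCM}: a divisor that contracts too large a subvariety does not satisfy the hard Lefschetz theorem.

\begin{lem}\label{lem:lefschetz}
Let $P$ be an irreducible projective variety of dimension $2k-1$. There is a polynomial $\Phi_P$ on $N^1(P)_\Qbb$ with the following two properties. It does not vanish at ample classes. It vanishes at every class that is numerically trivial on some subvariety of dimension $k$.
\end{lem}

\begin{proof}
Fix bases, and let $\Phi_P(L)$ be the determinant of the multiplication map
\[
L:IH^{2k-2}(P,\Qbb)\longrightarrow IH^{2k}(P,\Qbb).
\]
The first property is the hard Lefschetz theorem.

Suppose that $L$ is numerically trivial on a subvariety $V$ of dimension $k$. Let $\widetilde P\to P$ be a projective resolution, and let $\widetilde V\subset\widetilde P$ be a subvariety of dimension $k$ that maps onto $V$. In $H^*(\widetilde P,\Qbb)$ we have $L\cdot[\widetilde V]=0$, and $A^k\cdot[\widetilde V]\neq0$ for $A$ ample on $P$. The decomposition theorem gives an $H^*(P,\Qbb)$-linear projection $H^*(\widetilde P,\Qbb)\to IH^*(P,\Qbb)$, which is bijective in top degree. So the image of $[\widetilde V]$ is a non-zero element of $IH^{2k-2}(P,\Qbb)$ killed by $L$.
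\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:locfinite}]
Fix a quotient $\pi:U\to Y$ of some $X_i$. Let $U'\to Y'$ be adjacent to $U$ along $H$. By Proposition~\ref{prop:cones}.4, it is enough to show that there are finitely many possibilities for $H$. There are two cases.

\medskip\noindent\emph{Case 1: $U'$ has a point of codimension at most $k$ that is not in $U$.}
Then $U'$ contains the generic point $x$ of a component of $X_i\setminus U$ of codimension at most $k$. There are finitely many such points $x$. Let $C_x$ be the convex hull of the cones of all the quotients that contain $x$. By Proposition~\ref{prop:cones}.3 and by multiplying sections, $x\in X_i^{ss}(D)$ for all rational $D\in C_x$. So the open convex cones $C_x$ and $C_U$ are disjoint, and $\overline{C_x}\cap\overline{C_U}$ lies in a hyperplane. This intersection contains an open subset of $H$. Hence $x$ determines $H$.

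\medskip\noindent\emph{Case 2: every point of $U'$ of codimension at most $k$ is in $U$.}
Then every point of $Y'$ of codimension at most $k$ is a point of $Y$. Let $\Gamma$ be the normalized graph of $Y\dashrightarrow Y'$.

The morphism $\Gamma\to Y'$ is not an isomorphism. Otherwise we would have a morphism $Y'\to Y$ that contracts no divisor, so $Y'=Y$ by (B). In both $U$ and $U'$ there is exactly one prime divisor over each prime divisor of $Y$. So $U$ and $U'$ would have the same prime divisors, and would be equal by (A).

By (B), there is then a prime divisor $E\subset\Gamma$ contracted by $\Gamma\to Y'$. Its image has codimension at least $k+1$, because $Y'\dashrightarrow Y$ is an isomorphism at all points of smaller codimension. So the fibers of $E\to Y'$ have dimension at least $k$, and they map finitely to $Y$. Let $V\subset Y$ be a subvariety of dimension $k$ in the image of one of them. By Proposition~\ref{prop:cones}.4, the divisor $\delta(D)$ is numerically trivial on $V$ for every rational $D\in H$.

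The map $Y\dashrightarrow Y'$ is an isomorphism on $\pi(O)$, where $O$ is the open set of Corollary~\ref{cor:common}.1. So $V\subset Y\setminus\pi(O)$. Fix finitely many prime divisors of $Y$ whose union contains $Y\setminus\pi(O)$. They do not depend on $U'$, and they have dimension $2k-1$. One of them, say $P$, contains $V$. By Lemma~\ref{lem:lefschetz}, the non-zero polynomial $D\mapsto\Phi_P(\delta(D)|_P)$ on $\cN$ vanishes on $H$. A non-zero polynomial vanishes on finitely many hyperplanes.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that the sequence is infinite. Replacing each $X_i$ by $X_i\times\Pbb^{2k-c}$, with trivial action on the second factor, we may assume that $c=2k$. After removing finitely many terms, Propositions~\ref{prop:diameter} and~\ref{prop:locfinite} show that the graph $\mathcal G$ is finite.

We claim that there are only finitely many models $X_i^{ss}(D)$, as $i$ varies and $D$ runs over the rational points of $\cA_i$. Such a $D$ is in the closure of a chamber. Let $U\to Y$ be the quotient of this chamber.

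By Proposition~\ref{prop:cones}, near $D$ the cone $\overline{C_U}$ is the closure of the union of the chambers of $\cA_i$ with quotient $U$. So it is polyhedral near $D$. Each of its facets through $D$ spans either a hyperplane along which $U$ is adjacent to another quotient, or a hyperplane $\{v^i_\xi=0\}$ for a ray $\xi$ of $\Fbb$. By Propositions~\ref{prop:fan} and~\ref{prop:locfinite}, these hyperplanes belong to a finite set that does not depend on $i$. So there are finitely many possibilities for $U$ and for the smallest face of $\overline{C_U}$ that contains $D$.

This face determines the curves of $Y$ on which $\delta(D)$ is trivial, and the divisors $E$ with $a_E(D)>0$. By Proposition~\ref{prop:cones}.1, it therefore determines $\Proj R(D)$ and the prime divisors of $X_i^{ss}(D)$. By (A), it determines $X_i^{ss}(D)$. This proves the claim.

Every point $x$ of $X_i$ is semistable for some rational point of $\cA_i$, because its weight polytope is not empty. So each $X_i$ is a union of models taken from one finite list. Hence $X_i=X_j$ for some $i<j$, which contradicts Lemma~\ref{lem:noreturn}.
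\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:codim2}, an infinite sequence of flips would have a tail that contradicts Theorem~\ref{th:general} with $k=2$. An MMP contains finitely many divisorial contractions, and they preserve the action and its complexity. So every MMP ends.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
By \cite[Theorem 1.1]{C3}, in a sequence of $K$-flips starting from a projective $\Qbb$-factorial Gorenstein terminal variety of any dimension, only finitely many steps have a flipping or flipped locus with a component of codimension two or three. We apply Theorem~\ref{th:general} with $k=3$.
\end{proof}

\begin{rem}
Propositions~\ref{prop:fan} and~\ref{prop:vertices} put no bound on the complexity. With Proposition~\ref{prop:codim2}, they give the following for any torus action. In an infinite sequence of flips, the fixed components over the vertices of the moment polytope are eventually birational from one step to the next. If one of them then has dimension at most four, the flips eventually avoid it.
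\end{rem}

\section{Examples}\label{sec:examples}

\begin{ex}
We come back to Example~\ref{ex:flops}, where $c=2$ and $k=1$. The moment polytope of $X$ is a segment, and the only quotient has orbit space $S$. Flop a $(-1)$-curve $C\subset S_0$. The fixed component $S_0$ is replaced by the surface $S_C$ obtained by contracting $C$, and the flopped curve joins $S_C$ to a new isolated fixed point. The new threefold has two adjacent quotients, with orbit spaces $S$ and $S_C$.

So, among all the models isomorphic to $X$ in codimension one, the first quotient has infinitely many neighbors. The curves $C$ are dense in $S$, so there is no open set $O$ as in Corollary~\ref{cor:common}. Each of these flops modifies a fixed component over a vertex. Proposition~\ref{prop:vertices} says that a sequence of flips can do this only finitely many times.
\end{ex}

\begin{ex}
Let $Y$ be any smooth projective fourfold, and let $T=(\Cbb^*)^r$ act on the second factor of $Y\times(\Pbb^1)^r$, with $r\geq1$. Let $X$ be obtained by any sequence of blow-ups along smooth invariant centers. By Theorem~\ref{th:main}, every MMP for every klt boundary on $X$ ends.

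Suppose that $-K_Y$ is not big, for instance $Y=S\times S$ with $S$ as above. Then $X$ has dimension $r+4$, and neither $K_X$ nor $-K_X$ is big. So the $K_X$-MMP is not covered by the theorem on fourfolds \cite{OAI}, and one cannot reach the big boundaries of \cite{Has} by adding a divisor proportional to $K_X$.
\end{ex}

\end{document}
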